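\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Sl}{\mathbb S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bT}{\mathbf T}
\newcommand{\bX}{\mathbf X}
\newcommand{\by}{\mathbf y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\prf}{\noindent{\bf Proof.} }
\newcommand{\eprf}{\hspace*{\fill}$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\bf CLT for general Fisher matrices with arbitrary dimensions and population covariances, with an application to two-sample tests}
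\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Many two-sample procedures are based on linear spectral statistics of a Fisher matrix. The central limit theorem of Zheng, Bai and Yao for these statistics requires proportional growth of the dimension $p$ and the sample sizes $n_1,n_2$, with $\lim p/n_2<1$. It also requires a bounded and convergent population spectrum, analytic test functions, and the existence of four limits of random quantities. We remove these requirements, assuming only four moments. For all $p<n_1+n_2$ and all nonsingular population covariances, the centred statistic has exponential tails with universal constants. The test function needs only logarithmically more than one integrable derivative. The statistic is asymptotically Gaussian, with explicit mean and covariance, as soon as two effective numbers of degrees of freedom tend to infinity, however slowly. This condition is necessary for a nondegenerate Gaussian limit when the test function is nonnegative and compactly supported. As an application we obtain the power of trace tests under general alternatives.
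\end{abstract}

\section{Introduction}

Let $\bB_1,\bB_2$ be the sample covariance matrices of two independent $p$-dimensional samples with sizes $n_1,n_2$ and population covariances $\Sigma_1,\Sigma_2$. The classical invariant tests of $\Sigma_1=\Sigma_2$ depend on the eigenvalues $\lambda_j$ of the {\em Fisher matrix} $\mathbf F=\bB_1\bB_2^{-1}$, mostly through {\em linear spectral statistics} (LSS) $\sum_jf(\lambda_j)$. To find the power of such a test, one needs the law of the LSS for a general matrix $\bT=\Sigma_1\Sigma_2^{-1}$.

For one sample covariance matrix, the basic central limit theorem (CLT) is due to Bai and Silverstein \cite{BS04}. Najim and Yao \cite{NY} treated general fourth cumulants and $C^3$ test functions. Diverging spikes are treated in \cite{LHBS}, non-proportional growth in \cite{Yin}, and separable models with general fourth cumulants in \cite{RHYC}.

Less is known for two samples. When $\bT=I$, Zheng \cite{Z12} proved the CLT, and Bai, Hu, Pan and Zhou \cite{BHPZ} extended it to $\max(n_1,n_2)<p<n_1+n_2$. Dumitriu and Paquette \cite{DP} allowed $C^1$ functions for Jacobi ensembles, that is, for Gaussian data with $\bT=I$. For general $\bT$, the best result known to us is that of Zheng, Bai and Yao \cite[Theorem 3.1]{ZBY}. It assumes that $p/n_1\to y_1\in(0,\infty)$ and $p/n_2\to y_2\in(0,1)$, that $\bT$ has a bounded and convergent spectrum, and that $f$ is analytic. For nonzero fourth cumulants it also assumes that four averages of products of resolvent entries converge, and these limits enter the answer.

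This paper strengthens that theorem in four ways.
\begin{enumerate}
\item The conditions on $p,n_1,n_2$ and $\bT$ are replaced by a single one, Assumption [C], which cannot be weakened (Proposition \ref{nec}). It holds for {\em every} $\bT$ if $\min(n_1,n_2)-p\to\infty$. It also allows $p=n_2$ and $p>\max(n_1,n_2)$.
\item The test functions may have corners and cusps.
\item The fourth-cumulant terms are explicit for non-commuting $\Sigma_1,\Sigma_2$ and unequal fourth moments.
\item A non-asymptotic tail bound holds even without Assumption [C].
\end{enumerate}

We treat the two samples in turn, as in \cite{Z12,ZBY}, and use Gaussian approximations with varying parameters, as in \cite{NY}. Within a sample we add the observations one at a time, and represent those not yet added by a multiple of the identity. This is a discrete form of the method of characteristics \cite{SW,MM}, and is close to the barrier method \cite{BSS,SV}. The passage from resolvent bounds to rough test functions follows an idea of \cite{Sh,SoW}. The main new point is an almost conserved ratio. It shows that, however large the sample is, only a few dyadic blocks of observations contribute to the fluctuation.

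Section 2 gives the model and the centring distribution, and Section 3 the main theorems. Section 4 evaluates the parameters for trace statistics, Section 5 applies the result, and Section 6 lists what remains open. All proofs are in the Appendix.

\section{Spectral distribution of general Fisher matrices}

For $a=1,2$, let $\Gamma_a$ be a non-random $p\times p_a$ matrix of rank $p$, and let $\bX_a=(X_{a,ik})$ be a $p_a\times n_a$ random matrix. Put
\[
\Sigma_a=\Gamma_a\Gamma_a^*,\qquad \bB_a=n_a^{-1}\Gamma_a\bX_a\bX_a^*\Gamma_a^* .
\]
Two nonnegative matrices can be diagonalized simultaneously by a congruence. The {\em roots} of the pair are the $p$ ratios of their diagonal entries, taken in $[0,\infty]$ with $0/0=1$. Let $\lambda_1,\dots,\lambda_p$ be the roots of $(\bB_1,\bB_2)$. They are the eigenvalues of $\mathbf F$ when $\bB_2$ is invertible.

\begin{description}
\item[Assumption {[A]}] We have $p<n_1+n_2$. All the $X_{a,ik}$ are independent, with mean $0$, variance $1$ and $\E|X_{a,ik}|^4\le\mu_4$.
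\end{description}

Let $t_1,\dots,t_p$ be the eigenvalues of $\bT$, let $\Sl=\mathbb C\setminus(-\infty,0]$, and define
\[
\tau=\sum_{j=1}^p\frac{t_j}{t_j+\omega},\qquad d_1=n_1-\tau,\qquad d_2=n_2-p+\tau .
\]

\begin{thm}\label{lsd}
Let $p<n_1+n_2$. For $s>0$, the equation
\begin{equation}\label{om}
\omega\,d_1/n_1=s\,d_2/n_2
\end{equation}
has exactly one solution $\omega=\omega(s)>0$ with $d_1,d_2>0$. As functions of $s$, the quantities $\omega,d_1,d_2$ extend to analytic maps of $\Sl$ into $\Sl$. There is a unique probability measure $U$ on $[0,\infty]$ such that
\[
p\int\frac{\lambda}{\lambda+s}\,dU(\lambda)=n_1-d_1(s),\qquad s\in\Sl .
\]
\end{thm}

Equation \eqref{om} is the finite-sample form of the equation in \cite[Theorem 2.1]{ZBY}, whose $m_0(z)$ is our $\omega(-z)$. Since $d_1+d_2=n_1+n_2-p$, the numbers $d_a$ divide the residual degrees of freedom between the samples. We shall also need
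\[
P_{1,i}(s)=[\Gamma_1^*(\Sigma_1+\omega\Sigma_2)^{-1}\Gamma_1]_{ii},\qquad
P_{2,i}(s)=\omega\,[\Gamma_2^*(\Sigma_1+\omega\Sigma_2)^{-1}\Gamma_2]_{ii}.
\]
For $s>0$ these lie in $[0,1]$, and $\sum_iP_{a,i}=n_a-d_a$.

The CLT concerns a sequence of models with a common $\mu_4$. We suppress its index.

\begin{description}
\item[Assumption {[B]}] Either all $\Gamma_a,\bX_a$ are real, and $\kappa=2$; or $\max_{i,k}|\E X_{a,ik}^2|=O(1/n_a)$, and $\kappa=1$. For $a=1,2$ and every $\varepsilon>0$,
\begin{equation}\label{lind}
n_a^{-2}\sum_{i,k}P_{a,i}(1)^2\,\E\big[|X_{a,ik}|^4I(|X_{a,ik}|>\varepsilon\sqrt{n_a})\big]\to0 .
\end{equation}
\item[Assumption {[C]}] $d:=\min\{d_1(1),d_2(1)\}\to\infty$.
\end{description}

Under [C], condition \eqref{lind} holds if the entries of each $\bX_a$ have one fixed law. In the proportional regime it follows from the Lindeberg condition of \cite{ZBY}.

\begin{rem}\rm
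Assumption [C] holds in each of the following cases:
\begin{enumerate}
\item[(i)] $\min(n_1,n_2)-p\to\infty$, with $\bT$ arbitrary;
\item[(ii)] $n_2-p\to\infty$, $n_1\to\infty$, $p=O(n_1)$ and $\max t_j=O(1)$;
\item[(iii)] $n_1+n_2-p\to\infty$, $n_1\asymp n_2$, and the $t_j$ are bounded above and below.
\end{enumerate}
Case (ii) contains the growth conditions of \cite{ZBY}. To check these claims, note first that $d_a\ge n_a-p$. If $d_1(1)$ stayed bounded in (ii) or (iii), then \eqref{om} would give $\omega(1)\to\infty$. Hence $\tau=o(p)$, contradicting $\tau=n_1-d_1$. Case (iii) is symmetric in the samples.
\end{rem}

\section{CLT for LSS of general Fisher matrices}

Let $f:[0,\infty]\to\mathbb R$ be continuous, and suppose that $f(e^x)$ is absolutely continuous with derivative $h_f(x)$. Define
\[
\varpi(\rho)=\sup_{|t|\le\rho}\|h_f(\cdot+t)-h_f\|_{L^1},\qquad
\|f\|_*=\|h_f\|_{L^1}+\int_0^1\varpi(\rho)\log\frac2\rho\,\frac{d\rho}\rho .
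\]
This is finite if $h_f\in W^{\varepsilon,1}(\mathbb R)$ for some $\varepsilon>0$. In particular it is finite for compactly supported functions that are $C^{1+\varepsilon}$ apart from finitely many corners or cusps $|\lambda-\lambda_0|^\varepsilon$. The centred LSS is
\[
W(f)=\sum_{j=1}^pf(\lambda_j)-p\int f\,dU .
\]

\begin{thm}\label{unif}
Under Assumption [A], $(\E|W(f)|^j)^{1/j}\le Cj\|f\|_*$ for all $j\ge1$, where $C$ depends only on $\mu_4$.
\end{thm}

Let $\beta_{a,i}=n_a^{-1}\sum_k(\E|X_{a,ik}|^4-1-\kappa)$, and define on $\Sl\times\Sl$
\begin{align*}
\cC_0(s,s')&=\log\Big[\frac{n_2^2}{d_2(s)d_2(s')}\cdot\frac{\omega(s)-\omega(s')}{s-s'}\Big],\\
\cC_4(s,s')&=\sum_{a=1}^2\frac1{n_a}\sum_{i}\beta_{a,i}P_{a,i}(s)P_{a,i}(s').
\end{align*}
The logarithm is the analytic branch that is real for $s,s'>0$; its existence is shown in Appendix \ref{A1}. With $\cC=\kappa\cC_0+\cC_4$, put
\begin{equation}\label{kern}
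\mathcal M(s)=-\tfrac12\Im\big[(\kappa-1)\cC_0(s,s)+\cC_4(s,s)\big],\qquad
\mathcal K(s,s')=\tfrac12\Re\big[\cC(s,\bar s')-\cC(s,s')\big].
\end{equation}

\begin{thm}\label{clt}
Assume [A], [B] and [C]. If $\|f\|_*,\|g\|_*<\infty$, then the limits
\begin{align*}
\mathfrak m(f)&=-\frac1\pi\lim_{y\uparrow\pi}\int h_f(x)\,\mathcal M(e^{x+iy})\,dx,\\
\mathfrak v(f,g)&=\frac1{\pi^2}\lim_{y\uparrow\pi}\iint h_f(x)h_g(x')\,\mathcal K(e^{x+iy},e^{x'+iy})\,dx\,dx'
\end{align*}
exist for each model and are bounded along the sequence. Let $f_1,\dots,f_k$ be fixed functions with $\|f_j\|_*<\infty$. Along every subsequence on which all $\mathfrak m(f_i)$ and $\mathfrak v(f_i,f_j)$ converge, $(W(f_1),\dots,W(f_k))$ converges in law, and with all moments, to the Gaussian vector with these limiting means and covariances.
\end{thm}

\begin{prop}\label{nec}
Let $f\ge0$ be continuous with compact support in $(0,\infty)$. Then $W(f)\ge-C_f\,d$. Hence $W(f)$ has no nondegenerate Gaussian limit along a sequence on which $d$ is bounded.
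\end{prop}

\begin{rem}\rm
Suppose that a fixed compact set contains the support of $U$ and, with probability tending to one, all the $\lambda_j$. Then Theorem \ref{clt} gives convergence in law for every $f$ that is smooth near this set, because $f$ may be changed elsewhere. This is the situation in which the contour integrals of \cite{ZBY} apply.
\end{rem}

\begin{rem}\rm
The second term of $\|f\|_*$ cannot be deleted from Theorem \ref{unif}. For Gaussian data with $\bT=I$ and proportional growth, the limiting variance is a squared $H^{1/2}$ seminorm \cite{DP}. It tends to infinity when $f$ approaches a step inside the spectrum with $\|h_f\|_{L^1}=1$.
\end{rem}

\section{Evaluation of the asymptotic parameters}

For $f_s(\lambda)=\lambda/(\lambda+s)$ no integration is needed. It suffices to solve the real equation \eqref{om} and to differentiate it.

\begin{prop}\label{eval}
For $s>0$, with dots denoting derivatives in $s$,
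\begin{align*}
\mathfrak m(f_s)&=(\kappa-1)s\Big(\frac{\ddot\omega}{2\dot\omega}-\frac{\dot d_2}{d_2}\Big)+s\sum_{a,i}\frac{\beta_{a,i}}{n_a}P_{a,i}\dot P_{a,i},\\
\mathfrak v(f_s,f_s)&=\frac{\kappa s^2}6\Big(\frac{\dddot\omega}{\dot\omega}-\frac{3\ddot\omega^2}{2\dot\omega^2}\Big)+s^2\sum_{a,i}\frac{\beta_{a,i}}{n_a}\dot P_{a,i}^2 .
\end{align*}
\end{prop}

\section{Application to the power of two-sample tests}

Fix $s>0$. The statistic $\sum_jf_s(\lambda_j)$ equals $\tr\bB_1(\bB_1+s\bB_2)^{-1}$ when the inverse exists. For $s=n_2/n_1$ it is Pillai's trace. It can be used when $p$ exceeds both sample sizes. Suppose that [A]--[C] hold and that $\mathfrak v(f_s,f_s)$ is bounded away from zero. Theorem \ref{clt} gives, uniformly in the critical value $z$,
\[
\Pb\Big(\sum_jf_s(\lambda_j)\le z\Big)
=\Pb\Big(N(0,1)\le\frac{z-n_1+d_1(s)-\mathfrak m(f_s)}{\mathfrak v(f_s,f_s)^{1/2}}\Big)+o(1).
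\]
With Proposition \ref{eval}, this gives both the size and the power of the corresponding tests of $\Sigma_1=\Sigma_2$. If $\min(n_1,n_2)-p\to\infty$, the alternative may have any number of spikes of any size.

\section{Concluding remarks}

The Gaussian approximation for LSS of a Fisher matrix is governed by the single number $d$. We have not obtained a rate of convergence, nor identified the limit laws for bounded $d$. The class $\|f\|_*<\infty$ reaches the optimal order of smoothness on the $L^1$ scale, but it does not contain all of $H^{1/2+\varepsilon}$. Unbounded test functions need separate control of the extreme eigenvalues. Finally, the population means are taken as known.

\appendix
\section{Appendix: Proofs}

We write $\|\cdot\|,\|\cdot\|_1,\|\cdot\|_2$ for the operator, trace and Frobenius norms. For a matrix, $\Re Z=(Z+Z^*)/2$ and $\Im Z=(Z-Z^*)/2i$. Logarithms and arguments are principal, $\log\det=\tr\log$, and $\arg(\infty+s)=0$. Up to the end of Appendix \ref{A4}, constants $c,C$ depend only on $\mu_4$. For $s\in\Sl$ put
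\[
w=\exp(-\tfrac i2\arg s),\qquad \eta=\eta(s)=\Re w,\qquad \cV=\{z:\Re z\ge\eta|z|\}.
\]
The sector $\cV$ contains $w$, $\bar w$ and $ws$.

\subsection{Proof of Theorem \ref{lsd}}\label{A1}

\begin{lem}\label{det}
Let $\mu$ be a measure of mass $p$ on $[0,\infty)$ with $\mu\{0\}<n$, and let $g(\alpha)=\int(wst+\alpha)^{-1}d\mu(t)$.
\begin{enumerate}
\item[(i)] For $\Re z>0$ and for $z=0$, the equation $\alpha=z+n/(\bar w+g(\alpha))$ has a unique solution $\alpha(z)$ with $\Re\alpha>0$. It is analytic for $\Re z>0$ and continuous as $z\downarrow0$. For $z\ge0$, $b(z):=(\alpha(z)-z)/n$ lies in $\cV\setminus\{0\}$.
\item[(ii)] The function $u(s)=\bar w\alpha(0)$ is analytic on $\Sl$, and $\arg u$ lies between $0$ and $\arg s$. There is a measure $\nu$ of mass $p$ on $[0,\infty]$, with $\nu\{0\}=(p-n)_+$ and $\nu\{\infty\}=\mu\{0\}$, such that
\begin{equation}\label{mp}
n-u=\int\frac{u}{u+st}\,d\mu(t)=\int\frac\lambda{\lambda+s}\,d\nu(\lambda).
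\end{equation}
\item[(iii)] Let $\Phi(z)=\int\log\frac{wst+z+nb}{1+t}\,d\mu(t)+n(\log w-\log b-1+b\bar w)$ with $b=b(z)$. Then $\Phi'(z)=g(\alpha(z))=1/b-\bar w$, and $\Im\Phi(0+)=p\arg w+\int\arg(\lambda+s)\,d\nu$.
\item[(iv)] Let $u'=u(s')$ and $V^\circ(s,s')=n^{-2}\int\frac{uu'}{(u+st)(u'+s't)}\,d\mu(t)$. Then $n|V^\circ|<1$, and
\[
1-nV^\circ=\frac{s-s'}{n(s/u-s'/u')}\qquad(s\ne s').
\]
\end{enumerate}
\end{lem}

\prf (i) On the right half-plane $\Re g\ge0$, so $|\bar w+g|\ge\eta$. For $\Re z>0$, the map $\alpha\mapsto z+n/(\bar w+g(\alpha))$ therefore sends the half-plane into a compact subset of itself. It has a unique fixed point, which attracts all orbits and is analytic in $z$. For $z>0$ the map preserves $\cV$, so $\alpha,b\in\cV$.

For $z>0$ we also have $n=|\alpha-z||\bar w+g|\le|\alpha|+|\alpha g(\alpha)|$. Since $\alpha g(\alpha)\to\mu\{0\}<n$ as $\alpha\to0$ in $\cV$, the bounded function $\alpha(z)$ stays away from $0$ as $z\downarrow0$. Its limit points are fixed points for $z=0$. That map is not an automorphism of the half-plane. By Schwarz's lemma it has at most one fixed point, where its derivative has modulus less than one.

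(ii) Analyticity follows from the implicit function theorem, and the bound on $\arg u$ from $\alpha(0)\in\cV$. The first equality in \eqref{mp} is the fixed point equation. We have $\Im u\ge0$ for $\Im s>0$, and $0<u\le n$ for $s>0$. The Nevanlinna representation thus reads $u(s)=u(0+)+\int_{(0,\infty)}\frac s{s+\lambda}d\nu$. The equation gives $u(0+)=(n-p)_+$ and $n-u(\infty)=\mu\{0\}$. Adding the two atoms yields \eqref{mp}.

(iii) The expression defining $\Phi$ is stationary in $b$, which gives $\Phi'$. Also $\Im\Phi(0+)=p\arg w+\Im F(s)$, where $F=\int\log\frac{st+u}{1+t}d\mu+u-n\log u$. This is real for $s>0$ and stationary in $u$. Hence $sF'(s)=p-n+u=\int\frac s{\lambda+s}d\nu$, and we integrate in $s$.

(iv) Taking real parts in $n/\alpha=\bar w+g(\alpha)$ gives $nV^\circ(s,\bar s)<1$. Now use the Cauchy--Schwarz inequality. The identity follows from partial fractions and \eqref{mp}.\eprf

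A {\em stage} consists of three things:
\begin{itemize}
\item $n$ vectors $x_k=O\bX_{\cdot k}$, where $OO^*=I_p$ and $\bX$ has entries as in [A];
\item a matrix $\bC\ge0$ independent of them, with eigenvalue counting measure $\hat\mu$;
\item a non-random measure $\mu$ as in Lemma \ref{det}.
\end{itemize}
Let $\hat\nu$ be the counting measure of the roots of $(\sum_kx_kx_k^*,\bC)$, and put
\[
\cD_{\rm in}(s)=\int\arg(t+s)\,d(\hat\mu-\mu),\qquad
\cD_{\rm out}(s)=\int\arg(\lambda+s)\,d(\hat\nu-\nu).
\]
Let $\tilde\Sigma_a=\Sigma_a/n_a$ and $O_a=\Sigma_a^{-1/2}\Gamma_a$. The {\em first stage} uses $O_2\bX_2$, $\bC=\tilde\Sigma_2^{-1/2}\tilde\Sigma_1\tilde\Sigma_2^{-1/2}$ and $\mu=\hat\mu$; it produces $u_2,\nu_2$. The {\em second stage} uses $O_1\bX_1$, $\bC=\tilde\Sigma_1^{-1/2}\bB_2\tilde\Sigma_1^{-1/2}$ and $\mu=\nu_2$; it produces $u_1,\nu_1$. This choice is admissible because $\nu_2\{\infty\}=0$ and $\nu_2\{0\}=(p-n_2)_+<n_1$. The field $\cD_{\rm out}$ of the first stage is $\cD_{\rm in}$ of the second. The roots in the second stage are the $\lambda_j$, and we write $\cD$ for its $\cD_{\rm out}$.

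Define
\begin{equation}\label{dict}
d_1=u_1(s),\quad r=d_1/s,\quad d_2=u_2(r),\quad \omega=\frac{n_1d_2}{n_2r},\quad U=\nu_1/p .
\end{equation}
By Lemma \ref{det}(ii), these four functions map $\Sl$ into $\Sl$ and do not increase $|\arg|$. Equation \eqref{mp} gives $n_2-d_2=p-\tau$ in the first stage, and then $n_1-d_1=\tau$ in the second. This proves existence. The solution is unique because $\omega d_1/d_2$ is strictly increasing in $\omega$ where $d_1,d_2>0$. The measure $U$ is determined by its transform.\eprf

By Lemma \ref{det}(iv) and \eqref{dict}, with $r'=r(s')$,
\begin{equation}\label{sumC}
\cC_0(s,s')=-\log\big(1-n_1V_1^\circ(s,s')\big)-\log\big(1-n_2V_2^\circ(r,r')\big).
\end{equation}
This provides the branch used in Section 3.

\subsection{Some useful lemmas}

\begin{lem}\label{quad}
Let $x=O\bX_{\cdot k}$, and let $Z,\by$ be non-random. Then $\|\by^*x\|_{L^4}\le C|\by|$ and $\|x^*Zx-\tr Z\|_{L^2}\le C\|Z\|_2$. The part of $x^*Zx$ coming from the off-diagonal entries of $O^*ZO$ has $L^4$ norm at most $C\|Z\|_2$. If $Z\ge0$, then $\Pb(x^*Zx<\tr Z-t)\le C\|Z\|_2^4/t^4$.
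\end{lem}

\prf We may take $O=I$. Burkholder's inequality, used once for linear forms and twice for the off-diagonal part, gives the $L^4$ bounds. The diagonal part is a sum of independent terms, which gives the $L^2$ bound. If $Z\ge0$ these terms are nonnegative. Their sum then falls $t/2$ below its mean with probability at most $\exp(-t^2/(8\mu_4\|Z\|_2^2))$.\eprf

\begin{lem}\label{harm}
Let $\mathcal G$ be a harmonic function on $\Sl$ with values in a Banach space. Suppose that it vanishes on $(0,\infty)$ and that $\|\mathcal G(s)\|\le\log(2/\eta(s))$. If $\|f\|_*<\infty$, then
\[
I_y=-\frac1\pi\int h_f(x)\,\mathcal G(e^{x+iy})\,dx
\]
converges as $y\uparrow\pi$, and the limit has norm at most $C\|f\|_*$. The limit can be approximated to any accuracy, uniformly in $\mathcal G$, by a finite linear combination of values of $\mathcal G$.
\end{lem}

\prf Let $\rho=\pi-y$. By interior estimates, the derivatives of $\mathcal G(e^{x+iy})$ of order $j\le2$ are bounded by $C\rho^{-j}\log(2\pi/\rho)$. Mollifying $h_f$ at scale $\rho$ gives $h_\rho$ with $\|h_f-h_\rho\|_{L^1}+\rho\|h_\rho'\|_{L^1}\le C\varpi(\rho)$. Use $\partial_y^2=-\partial_x^2$, and integrate by parts once in the term containing $h_\rho$. This gives
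\[
\|\partial_y^2I_y\|\le C\varpi(\rho)\rho^{-2}\log(2\pi/\rho).
\]
At $y=0$ we have $I_y=0$ and $\|\partial_yI_y\|\le C\|h_f\|_{L^1}$. So $\|\partial_yI_y\|$ has a majorant that depends only on $f$ and has integral at most $C\|f\|_*$ over $(0,\pi)$. Finally, for fixed $y$ the function $\mathcal G(e^{x+iy})$ is uniformly bounded and Lipschitz in $x$, so $I_y$ is uniformly approximated by finite sums.\eprf

As $y\uparrow\pi$, $\arg(\lambda+e^{x+iy})\to\pi I(\lambda<e^x)$ for $\lambda\ne e^x$. By dominated convergence and Fubini's theorem,
\begin{equation}\label{rep}
\int f\,d(\hat\nu-\nu)=-\frac1\pi\lim_{y\uparrow\pi}\int h_f(x)\,\cD_{\rm out}(e^{x+iy})\,dx .
\end{equation}

\begin{lem}\label{reg}
If $\Phi$ is analytic on $\Re z>0$ and $\Re\Phi'\ge0$, then for $\epsilon>0$
\[
|\Im\Phi(\epsilon)-\Im\Phi(0+)-\epsilon\,\Im\Phi'(\epsilon)|\le\tfrac\pi2\,\epsilon\,\Re\Phi'(\epsilon).
\]
\end{lem}

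\prf By the Herglotz representation it suffices to take $\Phi'(z)=1/(z+it)$. The left side is then at most $\frac{\epsilon^2}{\epsilon^2+t^2}\int_0^\epsilon\frac{|t|\,dz}{z^2+t^2}$.\eprf

\subsection{Adding the observations one at a time}

Consider a stage with $\bC$ non-random. Fix $s\in\Sl$, $b\in\cV\setminus\{0\}$ and $\epsilon\ge0$. For $m=n,n-1,\dots$ define
\begin{gather*}
N_m=ws\bC+\epsilon I+w\sum_{k>m}x_kx_k^*,\qquad G_m=(N_m+mbI)^{-1},\qquad K_m=bG_m,\\
\cL_m=\log\det(N_m+mbI)+m(\log w-\log b-1+b\bar w),\qquad \delta_m=b\bar w+\tr K_m-1 .
\end{gather*}
Thus $\delta_m$ is the error in the fixed point equation when $m$ observations remain. We also put
\begin{gather*}
\theta=\frac{\Re b}{|b|}\ge\eta,\qquad \ell=\frac\epsilon{\Re b},\qquad \gamma_m=\frac1{\theta(m+\ell)},\qquad v_m=\|K_m\|_2^2,\qquad V_m=\tr K_m^2,\\
S_m=\eta+\tr G_m^*(\Re N_m)G_m,\qquad \zeta_m=\frac{|b|S_m}\theta,\qquad \Pi_m=\prod_{m<j\le n}(1+v_j),\\
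\Delta_m=x_m^*K_mx_m-\tr K_m,\qquad J_m=1+\delta_m+\Delta_m=b(\bar w+x_m^*G_mx_m).
\end{gather*}
We usually drop the index $m$, and mark the index $m-1$ by a superscript $+$.

The numerical ranges of $N$ and $G$ lie in $\cV$. Any such matrix factors as
\begin{equation}\label{sec}
Z=(\Re Z)^{1/2}Z_0(\Re Z)^{1/2},\qquad\|Z_0\|\le1/\eta .
\end{equation}
Moreover, $\Re G=G^*(\Re N+m\Re b)G=G(\Re N+m\Re b)G^*$ and $\Re N+m\Re b\ge|b|/\gamma$. Together with $|b|(\eta+\Re\tr G)=|b|\Re((1+\delta)/b)$, this gives
\begin{equation}\label{ward}
\|K\|\le\gamma,\quad |\zeta+mv-1|\le|\delta|/\theta,\quad \zeta\ge\max(\ell v,\eta|b|),\quad |K^*x|^2\le\gamma|J| .
\end{equation}

\begin{prop}\label{flow}
There are $c_0,c_1,C_1>0$ with the following property. Let $\Lambda\ge C_1\log(2/\eta)$ and $M=\lceil\exp(c_1\Lambda)\rceil$. Assume either that $\theta^2\ell=\Lambda$, and put $m_*=0$; or that $\epsilon=0$ and $M\le n$, and put $m_*=M$. Assume also that $|\delta_n|\le c_0\Lambda\gamma_n/2$. Then, with probability at least $1-C\exp(-c\Lambda)$:
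\begin{enumerate}
\item[(a)] for $m_*\le m\le n$, the vector $\cZ_m=(\delta_m/\gamma_m,\ \Im(\cL_m-\cL_n))$ satisfies $|\cZ_m|\le c_0\Lambda$;
\item[(b)] for $M\le m<n$, we have $|J_{m+1}|\ge\eta/2$, and both $v_m/(v_n\Pi_m)$ and $\zeta_m/(\zeta_n\Pi_m)$ lie in $[\frac12,2]$.
\end{enumerate}
\end{prop}

\prf Call the process {\em alive} at $m$ if (a) and (b) hold for the indices $\ge m$. We study one step from a living state with $m>m_*$, and write $\E_m$ for expectation over $x=x_m$. The letter $A$ denotes quantities of the form $(2/\eta)^C$. We choose $c_0\le1/4$ first, then $c_1$, then $C_1$. The last choice makes $\Lambda/\eta^2$ and every $A$ below at most $M^{1/8}$. In both cases $\theta^2(m_*+\ell)\ge\Lambda$ and $\ell\le M$. So \eqref{ward} gives
\begin{equation}\label{basic}
\gamma\le\frac\theta\Lambda,\quad\gamma^2\le\frac1m,\quad|\delta|\le c_0\theta,\quad v\le\frac{1+|\delta|/\theta}{m+\ell}\le2\theta\gamma,\quad\zeta\le2 .
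\end{equation}

\noindent{\bf Step 1. Bounds valid for all $m$.}
Adding $wxx^*$ changes $K$ into $\hat K=K-R$, where $R=Kxx^*K/J$. Subtracting $bI$ then gives $K^+=\hat K+\hat KK^+$. We have $\|\hat K\|\le\gamma$ and $\|R\|,\|K^+\|\le2\gamma$. Separating the event $|\Delta|>1/4$, which has probability at most $Cv$, we get $\E_m\|R\|\le Cv$.

Put $q=\tr R$, $q_0=V/(1+\delta)$ and $Y=K^2-q_0K$. Direct calculation gives
\begin{gather}
\delta^+=(1+q_0)\delta+\xi,\qquad \xi=(q_0-q)+\xi_1,\qquad \xi_1=-2\tr KR+q^2+\tr\hat K^2K^+,\label{dstep}\\
(q-q_0)J=x^*Yx-\tr Y .\label{qY}
\end{gather}
Here $|q-q_0|\le C\gamma$ and $\|Y\|_2\le C\gamma\sqrt v$. Write \eqref{qY} as
\[
(1+\delta)(q-q_0)=x^*Yx-\tr Y-(q-q_0)\Delta .
\]
It follows that
\begin{equation}\label{qb}
\|q-q_0\|_{L^2}\le C\gamma\sqrt v,\qquad|\E_m(q-q_0)|\le C\sqrt v\,\|q-q_0\|_{L^2}.
\end{equation}
Also $|\xi_1|\le C\gamma(\|R\|+v)\le C\gamma^2$, so $\E_m|\xi_1|\le C\gamma v$.

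The same two operations change $\log\det$ by $\log w-\log b+\log J$ and by $\tr\log(I-\hat K)$. The branches are correct because $b$ and $\bar w+tx^*Gx$, $0\le t\le1$, lie in $\cV$. Expanding the second term gives
\begin{equation}\label{Lstep}
\cL^+-\cL=\log J-\delta+\tfrac12V+\mathcal R,\qquad \mathcal R=q-V+O\big(\gamma(\|R\|+v)\big).
\end{equation}
Thus $|\mathcal R|\le C\gamma$ and $\E_m|\mathcal R|\le C(\gamma\sqrt v+v|\delta|)$. We always have $|\arg J|\le C|J-1|$ and $|\arg J-\Im J|\le C|J-1|^2$.

Write $\cZ^+=\cZ^\circ+\Xi$, where $\Xi=(\xi/\gamma^+,\Im(\cL^+-\cL))$ and $\cZ^\circ$ does not depend on $x$. By \eqref{basic}, $|1+q_0|\gamma/\gamma^+\le1+C\gamma|\delta|$. We have shown that
\begin{equation}\label{sharp}
|\cZ^\circ|\le|\cZ|+C|\delta|^2,\qquad|\Xi|\le C,\qquad|\E_m\Xi|+\E_m|\Xi|^2\le C(m^{-1}+|\delta|^2).
\end{equation}
These constants do not depend on $\eta$. However, summing $1/m$ would cost $\log n$. The next two steps avoid this.

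\medskip\noindent{\bf Step 2. A second bound for $m>M$.}
Now $1/(2m)\le\gamma\le A/m$ and $|\delta|\le m^{-3/4}$. Let $\cA=\{|J|\ge\eta/2\}$. We have $|J|\ge|b|(\eta+x^*(\Re G)x)$, and the right side has mean at least $\theta-|\delta|\ge3\eta/4$. By Lemma \ref{quad}, $\cA^c$ has conditional probability at most $Am^{-2}$.

Put $\sigma=\min(\zeta,mv)^{1/2}$. We claim that
\begin{equation}\label{proj}
\|\Im K\|_2+m\|Y\|_2\le A\sigma m^{-1/2}.
\end{equation}
The bound by $A\sqrt v$ is clear. For the bound by $A\sqrt{\zeta/m}$, let $H=mK$. Then $I-H=NG$ and $H-H^*H=mb\,G^*N^*G$. By \eqref{sec}, $\|H-H^*H\|_1\le m\zeta/\eta$. Next,
\[
\Im H=\Im(H-H^*H),\qquad H-H^2=H-H^*H-2i(\Im H)H .
\]
Both matrices therefore have trace norm at most $Am\zeta$ and operator norm at most $A$. Their Frobenius norms are at most $A\sqrt{m\zeta}$. Finally,
\[
m^2Y=(1-mq_0)H-(H-H^2),\qquad 1-mq_0=\frac{b\bar w+m^{-1}\tr(H-H^2)}{1+\delta}=O(A\zeta).
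\]
Since $\|H\|_2^2\le2m$, this proves \eqref{proj}.

Using \eqref{qY} on $\cA$, we get $\|q-q_0\|_{L^2}\le A(\|Y\|_2+m^{-2})$. The mean of $q-q_0$ is then controlled by \eqref{qb}. Up to errors of $L^1$ norm $Am^{-5/2}$,
\[
\tr KR=x^*K^3x-(J-1)\tr KR\approx\tr K^3,\qquad q^2\approx V^2,\qquad\tr\hat K^2K^+\approx\tr K^3 .
\]
So, to the same accuracy, $\xi_1\approx V^2-\tr K^3\approx-\tr KY$, and $|\tr KY|\le\sqrt v\|Y\|_2$.

For the second component of $\Xi$, note that $|\arg J|\le2|\arg w|\le\pi-2\eta$. Hence, on $\cA$,
\[
|\arg J|\le A|\Im J|,\qquad|\arg J-\Im J|\le A|\Im J|\,|J-1| .
\]
Off $\cA$ both left sides are bounded. Also $\|\Im J\|_{L^2}\le|\delta|+C\|\Im K\|_2$ and $|\Im V|\le2\sqrt v\|\Im K\|_2$. Combining these estimates with \eqref{dstep}, \eqref{Lstep} and \eqref{proj}, we obtain
\begin{equation}\label{fine}
|\E_m\Xi|+\E_m|\Xi|^2\le A(\sigma m^{-1}+m^{-5/4}).
\end{equation}

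\noindent{\bf Step 3. The ratio $\zeta/v$ is almost conserved for $m>M$.}
Let primes refer to a second living process built from the same vectors, with $\Re N'\le A\Re N$. In this proof it is the first process itself. In Appendix \ref{A5} it belongs to another point $s'$; there $A$ is a constant, and $\cA$ is the intersection of the two events. Put
\[
V^\times=\tr K'^*K,\qquad S^\times=\bar w+\tr G'^*N'^*G .
\]
Write $O_\star$ for any variable $\chi$ with $|\E_m\chi1_\cA|\le Am^{-3/2}$ and $\E_m|\chi|^21_\cA\le Am^{-2}$. We claim that
\begin{equation}\label{ric}
V^{\times+}=(1+V^\times)V^\times+\sqrt{vv'}\,O_\star,\qquad
S^{\times+}=(1+V^\times)S^\times+\sqrt{SS'}\,O_\star .
\end{equation}

We work on $\cA$. There $|K^*x|/|J|\le Am^{-1/2}$ by \eqref{ward}, and $1/J-1$ has $L^2$ norm at most $Am^{-1/2}$. Hence $Q=x^*KK'^*x/(J\bar J')$ satisfies $|Q|\le A/m$, and $Q-V^\times$ has $L^2$ norm at most $Am^{-3/2}$.

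We have $G^+=G(I-xx^*K/J)(I+K^+)$. Let $Z=G'^*EG$, where $E$ does not depend on $x$. Then $G'^{+*}EG^+=(I+K'^+)^*\hat Z(I+K^+)$, where
\[
\hat Z=(I-xx^*K'/J')^*Z(I-xx^*K/J).
\]
The variables $\|\hat Z-Z\|_1$ and $\tr ZR=x^*KZKx/J$ have $L^2$ norms at most $A\|Z\|_1m^{-1/2}$ and $A\|Z\|_1m^{-2}$ respectively. So, up to an error of $L^2$ norm $A\|Z\|_1m^{-3/2}$,
\[
\tr G'^{+*}EG^+-\tr Z\approx\Big(\tr KZ-\frac{x^*KZx}J\Big)+\Big(\tr ZK'^*-\frac{x^*ZK'^*x}{\bar J'}\Big)+(x^*Zx)\,Q .
\]
By Lemma \ref{quad} and the Cauchy--Schwarz inequality, the right side is $V^\times\tr Z+\|Z\|_1O_\star$.

The choice $E=b\bar b'I$ gives the first half of \eqref{ric}. For the second half take $E=N'^*$, so that $\|Z\|_1\le A\sqrt{SS'}$ by \eqref{sec}. The change in $N'$ adds the term $\bar w'x^*G^+G'^{+*}x$. Since $x^*G^+=\bar wJ^{-1}x^*K(I+K^+)$, this term equals $\bar wQ+O(Am^{-2})=\bar wV^\times+O_\star$. As $A\sqrt{SS'}\ge1$, \eqref{ric} follows.

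When the two processes coincide, $V^\times=v$ and $\Re S^\times=S$. Thus both ratios in (b) have increments $O_\star$. Replace these increments by zero off $\cA$ and after death. The total drift is at most $AM^{-1/2}$, and the total variance is at most $A/M$. By Doob's inequality and the bound on $\cA^c$, the probability of dying through (b) is at most $A/M$.

\medskip\noindent{\bf Step 4. Conclusion.}
Let $\varrho=\zeta_n/v_n$. While the process is alive and $m\ge M$, we have $\zeta/v\in[\varrho/4,4\varrho]$. With \eqref{basic} this gives
\begin{equation}\label{sig}
v\le8/\varrho,\qquad\sigma^2\le8\min(\varrho/m,\,m/\varrho).
\end{equation}
Use \eqref{sharp} when $m\le M$ or $A^{-2}\le m/\varrho\le A^2$, and use \eqref{fine} otherwise. Note also that $\sum|\delta_m|^2\le c_0^2\Lambda^2\sum_{m>m_*}\gamma_m^2\le c_0^2\Lambda$. Summing over living steps, we get
\[
\sum_m\big(|\E_m\Xi|+\E_m|\Xi|^2+|\delta_m|^2\big)\le C\log M+Cc_0^2\Lambda .
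\]
Let $\Psi=\exp\sqrt{1+|\cZ|^2}$. Taylor's formula and \eqref{sharp} give
\[
\E_m\Psi^+\le\Psi\exp\big\{C(|\E_m\Xi|+\E_m|\Xi|^2+|\delta|^2)\big\}.
\]
By the maximal inequality for nonnegative supermartingales, the probability of dying through (a) is at most
\[
\exp\big(1+\tfrac12c_0\Lambda+C\log M+Cc_0^2\Lambda-c_0\Lambda\big).
\]
This is at most $C\exp(-c_0\Lambda/4)$ if $c_0$, and then $c_1$, are small enough.\eprf

\subsection{Proof of Theorem \ref{unif}}\label{A4}

We show that in any stage the bound
\begin{equation}\label{expb}
\E\exp(c|\cD_{\rm in}(s)|)\le(2/\eta(s))^C,\qquad s\in\Sl,
\end{equation}
implies the same bound for $\cD_{\rm out}$, with other constants. The first stage has $\cD_{\rm in}=0$. Hence the output fields of both stages have $L^j$ norms at most $Cj\log(2/\eta)$. Lemma \ref{harm} and \eqref{rep} then prove the theorem, as well as its analogue for the first stage.

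Fix $s$ and $\Lambda\ge C\log(2/\eta)$ with $C$ large. Take $b=b(\epsilon)$ from Lemma \ref{det}. The quantity $\theta^2\ell=\epsilon\Re(1/b)\ge\epsilon\eta$ is continuous in $\epsilon$ and vanishes at $0$. So we can choose $\epsilon$ with $\theta^2\ell=\Lambda$.

Let $\alpha=\epsilon+nb$ and $F(z)=\int\log\frac{wst+z}{1+t}\,d(\hat\mu-\mu)$. Then
\[
\Im F(z)=\cD_{\rm in}(z/(ws)),\qquad\Im(\cL_n-\Phi(\epsilon))=\Im F(\alpha),\qquad|\delta_n|/\gamma_n=\Re\alpha\,|F'(\alpha)| .
\]
The last two quantities are bounded by $C$ times the mean of $|\Im F|$ over the circle $|z-\alpha|=\Re\alpha/2$. On this circle $\eta(z/(ws))\ge\eta/2$. By \eqref{expb} and Jensen's inequality, both are at most $c_0\Lambda/2$ in modulus, except with probability $C\exp(-c\Lambda)$.

Apply Proposition \ref{flow} conditionally on $\bC$, and let $\hat\Phi(z)=\log\det(ws\bC+w\sum_kx_kx_k^*+zI)$. Except with probability $C\exp(-c\Lambda)$,
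\[
|\Im(\hat\Phi-\Phi)(\epsilon)|\le\Lambda,\qquad\epsilon|\hat\Phi'(\epsilon)-\Phi'(\epsilon)|=\epsilon|\delta_0|/|b|\le\Lambda,\qquad\epsilon\Re\Phi'(\epsilon)\le\Lambda .
\]
Lemma \ref{reg} now gives $|\Im\hat\Phi(0+)-\Im\Phi(0+)|\le C\Lambda$.

The common kernel of $\bC$ and $\sum_kx_kx_k^*$ has dimension at most $\epsilon\Re\hat\Phi'(\epsilon)\le2\Lambda$. Diagonalize the pair on its orthogonal complement, and use continuity in $\arg s$. This gives
\[
\Im\hat\Phi(0+)=p\arg w+\int\arg(\lambda+s)\,d\hat\nu+O(\Lambda),
\]
with no error term if the kernel is trivial. By Lemma \ref{det}(iii), $\Pb(|\cD_{\rm out}(s)|>C\Lambda)\le C\exp(-c\Lambda)$. Integrating over $\Lambda$ completes the proof.\eprf

\subsection{Proof of Theorem \ref{clt}}\label{A5}

We call a sequence of random vectors {\em asymptotically Gaussian} with given means and covariances if these are bounded, and the vectors have the corresponding Gaussian limit along every subsequence on which they converge. We use the following consequence of the Schwarz--Pick lemma. If $\psi:\Sl\to\Sl$ is analytic and positive on $(0,\infty)$, then $|\psi(s)|\asymp\psi(s_0)$ whenever $s_0>0$ and $s/s_0$ stays in a compact subset of $\Sl$, uniformly in $\psi$.

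\subsubsection{The CLT for one stage}

Consider a sequence of stages with non-random $\bC$. In the real case let $O,\bC,\bX$ be real, and in the complex case let $\max|\E X_{ik}^2|=O(1/n)$. Take a list of points $s$ of fixed length, closed under conjugation. The points may vary along the sequence, provided that $1/\eta(s)$ and $|s/s'|$ are bounded and that $D:=\min|u(s)|\to\infty$. Constants may now depend on these bounds. For each $s$ take $\epsilon=0$ and $b=wu(s)/n$. Write $K_{m,ii}=(O^*K_mO)_{ii}$.

\begin{prop}\label{one}
Suppose that for all $s,s'$ in the list
\begin{gather}
n|\delta_n|+n^2|\tr K_n(s)K_n(s')-V^\circ(s,s')|=o(\log D),\label{H1}\\
n^{-1}\textstyle\sum_i|nK_{n,ii}(s)-P_i(s)|^2\to0 .\label{H2}
\end{gather}
Here the $P_i$ are numbers such that $|P_i|\le C$, $\sum_i|P_i|^2\le Cn$, and \eqref{lind} holds with weights $|P_i|^2$. Then:
\begin{enumerate}
\item[(i)] The variables $\cD_{\rm out}(s)-\cD_{\rm in}(u(s)/s)$ are jointly asymptotically Gaussian. Their parameters are given by \eqref{kern}, with $-\log(1-nV^\circ)$ in place of $\cC_0$ and $n^{-1}\sum_i\beta_iP_i(s)P_i(s')$ in place of $\cC_4$.
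\item[(ii)] There is an event $\mathcal E$ with $\Pb(\mathcal E)\to1$ on which $G_0$ exists, and such that, uniformly in non-random $\by$,
\[
\E|\by^*(G_0-G_n)\by|^21_{\mathcal E}\le o(1)\,|\by^*G_n\by|^2 .
\]
\end{enumerate}
\end{prop}

\prf Take $\Lambda=(\log D)/(4c_1)$, so that $M\sim D^{1/4}$. We have $n\ge\eta|u|\ge cD$. By \eqref{H1} and Proposition \ref{flow}, all the processes are alive at $M$ with probability tending to one. We stop them all at the first death, and restrict the sums below to living steps. By \eqref{ward}, $\zeta_n\ge cD/n$ and $\varrho\ge cD$.

We use an elementary fact twice. Suppose that $\chi_n=0$ and $\chi^+=a\chi+(1+|\chi|)O_\star$, where $|a|\le1$ and $a$ does not depend on $x_m$. Then, on the event of being alive at $m$,
\begin{equation}\label{rec}
\|\chi_m\|_{L^2}\le Cm^{-1/2}.
\end{equation}
Indeed, replace the noise by zero off $\cA$, freeze the process after death, and expand $\E|\chi^+|^2$. For $e_m=\max_{j\ge m}\|\chi_j\|_{L^2}$ this gives $e_m^2\le Ce_m(1+e_m)m^{-1/2}+C(1+e_m)^2m^{-1}$, which implies \eqref{rec} since $m\ge M\to\infty$.

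\medskip\noindent{\bf Step 1. Entries of the resolvent.}
Let $\varphi=\by^*G\by$. By \eqref{sec},
\begin{equation}\label{Gy}
|b|\,|G\by|\,|G^*\by|\le C\|K\|\,|\varphi| .
\end{equation}
With $\hat G=\hat K/b$,
\[
\varphi^+-\varphi=b\,\by^*\hat GG^+\by-b(\by^*Gx)(x^*G\by)/J .
\]
On $\cA$ we have $|(\hat G-G)\by|\le Cm^{-1/2}|x^*G\by|$, and likewise for the adjoints, because $|Kx|^2$ obeys the same bound as $|K^*x|^2$ in \eqref{ward}. So the first term equals $b\,\by^*G^2\by$ up to an $L^2$ error $C|\varphi|m^{-3/2}$. The subtracted term is $b\,\by^*G^2\by+|\varphi|O_\star$. Applying \eqref{rec} to $\chi=\varphi/\varphi_n-1$, we get
\begin{equation}\label{iso}
\|\varphi_m-\varphi_n\|_{L^2}\le Cm^{-1/2}|\varphi_n|
\end{equation}
on the living event. Together with \eqref{H2}, this gives
\begin{equation}\label{diag}
\E\sum_{m>M}\sum_i|K_{m,ii}-P_i/n|^2\to0 .
\end{equation}

\noindent{\bf Step 2. Traces of products.}
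Since $K(\bar s')=K(s')^*$, the trace $\tr K(s)K(s')$ is $V^\times$ for the pair $(s,\bar s')$. Let
\[
T_m=b(V_n^\times S_m^\times-S_n^\times V_m^\times),\qquad\psi_m=(v_nv_n'\zeta_n\zeta_n'\Pi_m\Pi_m')^{1/2}\le\frac Cm\sqrt{\zeta_n\zeta_n'} .
\]
By \eqref{ric}, Proposition \ref{flow}(b) and $|b|\asymp|b'|$, we have $T^+=(1+V^\times)T+\psi\,O_\star$. Also $\psi^+\ge|1+V^\times|\psi$. So \eqref{rec} applies to $\chi=T/\psi$.

The identity $\tr G=\tr G'^*(N'+mb')^*G$ reads $bS^\times=1+\delta-mV^\times$. Hence
\[
T_m=V_n^\times(1+\delta_m)-V_m^\times\Omega_m,\qquad\Omega_m=1+\delta_n-(n-m)V_n^\times .
\]
By \eqref{ward}, \eqref{H1} and $|V_n^\times|\le(v_n+v_n')/2$,
\[
\Re\Omega_m\ge\tfrac13(\zeta_n+\zeta_n')+m|V_n^\times| .
\]
Therefore $V_m^\times=V_n^\times/\Omega_m+O((|\delta_m|+|\chi_m|)/m)$, and these errors sum to $o_P(1)$. Moreover $V_n^\times/\Omega_m=\log\Omega_m-\log\Omega_{m-1}+O(m^{-2})$. Finally, $\Omega_n\to1$, $\Re\Omega_M\ge cD/n$ and $\Omega_M=1-nV^\circ+O(M/n)$. We conclude that
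\begin{equation}\label{sumV}
\sum_{m>M}\tr K_m(s)K_m(s')=-\log(1-nV^\circ(s,s'))+o_P(1).
\end{equation}

\noindent{\bf Step 3. The martingale CLT.}
Let $\upsilon(z)=|z|^2\min(1,|z|)$. We first show that
\begin{equation}\label{L3}
\E\sum_{m>M}\upsilon(\Delta_m)\to0 .
\end{equation}
Since $\upsilon(z+z')\le C(\upsilon(z)+\upsilon(z'))$, we may split $\Delta_m$ into pieces. The off-diagonal piece contributes $O(\sum_{m>M}m^{-3/2})$ by Lemma \ref{quad}. By \eqref{diag}, the diagonal piece may be replaced by $n^{-1}\sum_iP_i(|X_{im}|^2-1)$. Split $|X_{im}|^2$ at the level $\varepsilon^2n$ and centre both parts. The large parts have total variance $o(1)$, by \eqref{lind}. For each $m$, the sum of the small parts has second moment at most $C/n$ and fourth moment at most $C(n^{-2}+\varepsilon^4/n)$. Its third moments therefore add up to at most $C(n^{-1/2}+\varepsilon^2)$. This proves \eqref{L3}.

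Next,
\[
\arg J-\Im\delta=\Im\Delta-\tfrac12\Im(\Delta^2)+O\big(\upsilon(\Delta)+|\delta||\Delta|+|\delta|^2\big).
\]
Splitting at $|\Delta|=1$ and using \eqref{L3}, we also get $\sum(\Delta_m^2-\E_m\Delta_m^2)=o_P(1)$. So \eqref{Lstep} yields
\begin{equation}\label{exp}
\Im(\cL_M-\cL_n)=\sum_{m>M}\Im\Delta_m-\frac12\sum_{m>M}\Im(\E_m\Delta_m^2-V_m)+o_P(1).
\end{equation}
Expanding the quadratic forms gives
\[
\E_m\Delta(s)\Delta(s')=\kappa\tr K(s)K(s')+\sum_i(\E|X_{im}|^4-1-\kappa)K_{ii}(s)K_{ii}(s')+O(n^{-2}).
\]
In the real case this uses the symmetry of $K$. The sum over $m$ is evaluated by \eqref{diag} and \eqref{sumV}; the $M$ missing columns change the cumulant term by $O(M/n)$. Moreover,
\[
\Im\Delta(s)\,\Im\Delta(s')=\tfrac12\Re\big[\Delta(s)\Delta(\bar s')-\Delta(s)\Delta(s')\big].
\]
Thus the drift and the conditional covariances in \eqref{exp} are those stated in (i), up to $o_P(1)$. The means are bounded because $\Re(1-nV^\circ)>0$. The covariances are bounded because $\sum_m\|\Im K_m\|_2^2\le C$, by \eqref{proj} and \eqref{sig}. Lindeberg's condition follows from \eqref{L3}. The martingale CLT now applies to \eqref{exp}.

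\medskip\noindent{\bf Step 4. The last $M$ observations.}
By \eqref{sig}, $v_M\le CM^{-4}$. Hence $N_M^{-1}=G_M(I-MK_M)^{-1}$ exists, and
\[
\log\det N_M=\log\det(N_M+MbI)-M\tr K_M+O(M^{-2}).
\]
The matrix $\tilde K=bN_M^{-1}$ satisfies $\|\tilde K\|_2\le CM^{-2}$ and $\tr\tilde K=\tr K_M+O(M^{-3})$. Let $\mathbf x=(x_1,\dots,x_M)$. By Lemma \ref{quad},
\[
\mathbf J:=b\bar wI+\mathbf x^*\tilde K\mathbf x=(1+\delta_M)I+\mathbf Q,\qquad\E\|\mathbf Q\|_2^2+\E|\tr\mathbf Q|^2\le CM^{-2}.
\]
Let $\mathcal E$ be the event that, for all $s$ in the list, the process is alive at $M$ and $\|\mathbf Q\|\le1/4$. On $\mathcal E$ the matrix $N_0$ is invertible, and
\[
\log\det N_0-\log\det N_M=M(\log w-\log b)+\tr\log\mathbf J,\qquad\tr\log\mathbf J=M\delta_M+o_P(1).
\]
By the definition of $\delta_M$, this gives $\cL_0-\cL_M=o_P(1)$. As in Appendix \ref{A4}, $\Im(\cL_0-\cL_n)=\cD_{\rm out}(s)-\cD_{\rm in}(u/s)$ on $\mathcal E$. This proves (i).

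Woodbury's formula gives $G_0=N_M^{-1}-bN_M^{-1}\mathbf x\mathbf J^{-1}\mathbf x^*N_M^{-1}$. By \eqref{Gy} and Lemma \ref{quad}, the conditional $L^2$ norm of $(\varphi_0-\varphi_M)1_{\mathcal E}$ is at most $CM\|K_M\||\varphi_M|\le C|\varphi_M|/M$. With \eqref{iso}, this proves (ii).\eprf

\subsubsection{Combining the two stages}

Fix finitely many points $s\in\Sl$ together with their conjugates. By the Schwarz--Pick bound, each of $|d_a(s)|$, $|r(s)|$ and $|\omega(s)|$ is comparable to its value at $1$. Diagonalizing $\Sigma_1$ and $\Sigma_2$ simultaneously then shows that $|P_{a,i}(s)|\le CP_{a,i}(1)$.

Apply Proposition \ref{one} to the first stage, at the points $r=r(s)$ and with $P_i=P_{2,i}(s)$. The left sides of \eqref{H1} and \eqref{H2} are zero.

In the second stage, the quantities in \eqref{H1} are the integrals of $r/(r+t)$ and $rr'/((r+t)(r'+t))$ against $\hat\mu-\mu$. The real and imaginary parts of these functions have bounded norms $\|\cdot\|_*$. So the integrals are $O_P(1)$, by Appendix \ref{A4}. Moreover,
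\[
n_1K_{n_1,ii}=n_1^{-1}r\,[\Gamma_1^*(\bB_2+r\tilde\Sigma_1)^{-1}\Gamma_1]_{ii}.
\]
Part (ii) for the first stage replaces $\bB_2$ here by $d_2\tilde\Sigma_2$, with relative error $o(1)$ in $L^2(\mathcal E)$, uniformly in $i$. The resulting number is $P_{1,i}(s)$.

Thus \eqref{H1} and \eqref{H2} hold uniformly on events that depend only on $\bX_2$ and have probability tending to one. Apply Proposition \ref{one} conditionally on $\bX_2$. The Gaussian parameters of $\cD(s)-\cD_{\rm in}(r)$ are non-random, while $\cD_{\rm in}(r)$ is a function of $\bX_2$. The two contributions are therefore asymptotically independent. By \eqref{sumC},
\begin{equation}\label{fdd}
\text{the $\cD(s)$ are jointly asymptotically Gaussian with parameters $\mathcal M,\mathcal K$.}
\end{equation}

\subsubsection{From the field to test functions}

Fix one model and replicate it $L$ times. That is, replace $\Gamma_a$ by $I_L\otimes\Gamma_a$, and $\bX_a$ by an $L\times L$ array of independent copies. In the complex case, also multiply the entries by independent uniform phases. This leaves $\mathcal M$ and $\mathcal K$ unchanged, and [A]--[C] hold as $L\to\infty$.

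By \eqref{fdd}, there is therefore a Gaussian field $\mathcal G$ with mean $\mathcal M$ and covariance $\mathcal K$. By Appendix \ref{A4} and Fatou's lemma, $\|\mathcal G(s)\|_{L^2}\le C\log(2/\eta(s))$, with $C$ depending only on $\mu_4$. The field vanishes on $(0,\infty)$. It is harmonic as an $L^2$-valued function, because $\mathcal M$ and $\mathcal K$ are harmonic in each variable. By Lemma \ref{harm}, the limits $\mathfrak m(f)$ and $\mathfrak v(f,g)$ exist and are uniformly bounded. They are the means and covariances of the Gaussian variables $\lim I_y$ built from $\mathcal G$.

Return to the original sequence. By \eqref{rep} and Lemma \ref{harm}, $W(f_j)$ and its Gaussian counterpart are approximated in $L^2$ by the same finite combination of values of $\cD$ and of $\mathcal G$ respectively. The accuracy is arbitrary and uniform along the sequence. So \eqref{fdd} gives convergence in law, and Theorem \ref{unif} gives convergence of moments.\eprf

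\subsection{Proofs of Propositions \ref{nec} and \ref{eval}}

By Theorem \ref{lsd},
\begin{align*}
d_1(1)&\ge d_1(1)-d_1(\tfrac12)=p\int\frac{\lambda\,dU}{(\lambda+1)(2\lambda+1)},\\
d_2(1)&\ge d_2(1)-d_2(2)=p\int\frac{\lambda\,dU}{(\lambda+1)(\lambda+2)}.
\end{align*}
Hence $p\int f\,dU\le C_f\,d$, which proves Proposition \ref{nec}.

For Proposition \ref{eval}, note that $W(f_s)=-\partial_y\cD(se^{iy})|_{y=0}$. By the interior estimates in Lemma \ref{harm}, the difference quotients converge in $L^2$ uniformly over all models. Apply Theorem \ref{clt} and \eqref{fdd} to the replicated models. This gives
\[
\mathfrak m(f_s)=\frac s2\,\frac d{ds}\big[(\kappa-1)\cC_0(s,s)+\cC_4(s,s)\big],\qquad
\mathfrak v(f_s,f_s)=s^2\,\partial_s\partial_{s'}\cC(s,s')\big|_{s'=s}.
\]
A Taylor expansion of $\omega$ yields the stated formulas.\eprf

\end{document}
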